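\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[defi]{Example}
\newtheorem{rem}[defi]{Remark}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Lindeberg Theorem and the Bootstrap for U-Statistics of Strongly Mixing Data with Varying Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The kernel of a U-statistic changes with the sample size whenever it involves a bandwidth or data of growing dimension. For mixing observations, the known limit theorems for such statistics mainly concern order two and normal limits. We show that under strong mixing, U-statistics of any order and any degree of degeneracy are approximated by a Gaussian chaos, if the kernel is multilinear in a Hilbert space valued feature. The main assumption is a Lindeberg condition, and we prove that it cannot be weakened for any mixing rate or tail. For bounded, degenerate, positive definite kernels it only requires that the standard deviation of the unnormalized statistic grows faster than $n^{2/(a+1)}$ if $\alpha(k)=O(k^{-a})$, and faster than $(\log n)^2$ under geometric mixing. No condition on eigenvalues or joint densities is needed.

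We also prove the consistency of a block multiplier bootstrap, for normal and non-normal limits alike. These results concern the statistic from which tuples of nearby observations have been removed. For order two we treat the complete U-statistic as well. This gives Hall's CLT for the integrated squared error of a density estimator under $\sum k^2\alpha(k)<\infty$, for the same bandwidths as in the iid case.
\end{abstract}

\section{U-Statistic Lindeberg Theorem}

Many test statistics are degenerate U-statistics whose kernel depends on the sample size. Examples are the chi-square statistic with many cells, the Bickel--Rosenblatt statistic, kernel discrepancies with a shrinking bandwidth and tests for a high-dimensional mean.

\begin{defi}
For a symmetric measurable kernel $h$ of $m$ variables, the U-statistic is
\[
U_n(h)=\binom nm^{-1}\sum_{1\le i_1<\dots<i_m\le n}h(X_{i_1},\dots,X_{i_m}).
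\]
The V-statistic $V_n(h)$ is the average over all $n^m$ tuples.
\end{defi}

Throughout, $m$ is fixed and $(X_i)_{i\in\mathbb Z}$ is strictly stationary with values in a measurable space. \emph{Both the kernel and the process may depend on $n$}, and we mostly suppress this index. We write $\theta$ for the mean of $h$ at independent copies of $X_0$.

For a fixed kernel, the CLT of Hoeffding \cite{hoef} was extended to absolutely regular data by Yoshihara \cite{yosh}. Dehling and Wendler \cite{dw} proved it under strong mixing for $m=2$, and Giraudo \cite{gir} recently asked for a strong mixing result for higher orders. Fixed degenerate kernels were studied by Carlstein \cite{carl} and by Borisov and Volodko \cite{bv}.

Varying kernels behave differently, because the degenerate part may dominate and may have a normal, a chaotic or a Poisson limit. For independent data, the normal limit is due to Hall \cite{hall} and de Jong \cite{dj}. The general approximation by Gaussian polynomials goes back to Rotar' \cite{rot}; see also \cite{moo,hao}. For mixing data, versions of Hall's theorem were proved by Yoshihara \cite{yosh2}, Fan and Li \cite{fl}, Gao and Hong \cite{gh}, Kim, Luo and Kim \cite{klk} and Liu \cite{liu}. They treat $m=2$ and normal limits, under conditions on mixed moments of the kernel. High-dimensional inner product kernels were studied by Wang and Shao \cite{ws} and Zhang \cite{zhang} for functions of independent innovations.

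Our aim is one theorem for all these regimes, under conditions of the kind known for the sample mean.

\begin{defi}
The strong mixing coefficients are $\alpha(0)=1$ and, for $k\ge1$,
\[
\alpha(k)=\sup\big\{|P(E\cap F)-P(E)P(F)|:\ E\in\sigma(X_i,i\le0),\ F\in\sigma(X_i,i\ge k)\big\}.
\]
We assume that $\alpha(k)\to0$ for each $n$ and put $\alpha^{-1}(u)=\min\{k:\alpha(k)\le u\}$.
\end{defi}

Strong mixing does not allow a coupling with independent variables in infinite dimensions (Dehling \cite{dehl}). We use a linear structure of the kernel instead.

\begin{defi}
A kernel is called Hilbertian if $h(x_1,\dots,x_m)=A(\varphi(x_1),\dots,\varphi(x_m))$ for a measurable map $\varphi$ into a separable real Hilbert space and a bounded symmetric $m$-linear form $A$.
\end{defi}

This covers kernels on finite sets, polynomials, and positive definite kernels with a separable reproducing kernel Hilbert space, as well as linear combinations of these. Put $\mu=E\varphi(X_0)$ and $Y_i=\varphi(X_i)-\mu$, and let $H$ be the closed linear span of the support of $Y_0$. Following Doukhan, Massart and Rio \cite{dmr} and Rio \cite{rio}, we combine tails and mixing rates in
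\[
Q(u)=\inf\{t\ge0:P[|Y_0|>t]\le u\},\qquad R=\alpha^{-1}Q,\qquad \gamma(k)=\int_0^{\alpha(k)}Q^2\,du.
\]
We assume that $\sum_{k\ge0}\gamma(k)=\int_0^1RQ\,du$ is finite for each $n$. Then $\Lambda=n\sum_{k\in\mathbb Z}E[Y_0\otimes Y_k]$ is a positive trace class operator on $H$.

The components of the Hoeffding decomposition correspond to the forms
\[
B_j(y_1,\dots,y_j)=\binom mj n^{-j}A(y_1,\dots,y_j,\mu,\dots,\mu),\qquad 1\le j\le m.
\]
Let $G(t)$ be a Brownian motion in $H$ with $\cov G(1)=\Lambda$. The Gaussian counterpart of the centered U-statistic is
\[
W_n=\sum_{j=1}^mW_{n,j},\qquad W_{n,j}=j!\int_{0<t_1<\dots<t_j<1}B_j\big(dG(t_1),\dots,dG(t_j)\big).
\]
For $m=2$ and $G=G(1)$, this is $B_1(G)+B_2(G,G)-EB_2(G,G)$. We assume $\sigma_n^2:=\var W_n>0$.

\begin{defi}
Let $G_1,G_2,\dots$ be independent $N(0,\Lambda)$. The influences of a symmetric $j$-linear form $B$ on $H$ are
\[
\|B\|_{(i)}=\sup_{|y_1|,\dots,|y_i|\le1}\big(E\,B(y_1,\dots,y_i,G_{i+1},\dots,G_j)^2\big)^{1/2},\qquad 0\le i\le j.
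\]
A positive sequence $(s_n)$ is called a scale if $s_n^i\|B_j\|_{(i)}=O(\sigma_n)$ for all $1\le i\le j\le m$.
\end{defi}

Note that $\var W_{n,j}=j!\|B_j\|_{(0)}^2$. A scale is a distance by which $Y_1+\dots+Y_n$ can be moved without changing the statistic by much more than its standard deviation.

\begin{exa}[Fixed kernel]\label{exfix}
Let the kernel and the process be fixed. Suppose that $B_1,\dots,B_{r-1}$ vanish on $H$ and that $W_{n,r}\neq0$. Then $\sigma_n\asymp n^{-r/2}$ and $\|B_j\|_{(i)}=O(n^{-(i+j)/2})$, so $s_n=\sqrt n$ is a scale.
\end{exa}

\begin{exa}[Positive definite kernels]\label{expd}
Let $h(x,y)=\la\varphi(x),\varphi(y)\ra$ be degenerate in the sense that $\theta=|\mu|^2=0$. Then $n^2W_n=\sum_i\lambda_i(N_i^2-1)$, where the $\lambda_i$ are the eigenvalues of $\Lambda$ and the $N_i$ are independent standard normal. Its standard deviation $v_n=n^2\sigma_n$ satisfies
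\[
v_n^2=2\|\Lambda\|_\HS^2=2n^2\sum_{k,k'\in\mathbb Z}E\big[h(X_0,X_0')h(X_k,X'_{k'})\big],
\]
with an independent copy $(X_i')$ of the process. As $n^2\|B_2\|_{(1)}=\|\Lambda\|_\op^{1/2}\le v_n^{1/2}$ and $n^2\|B_2\|_{(2)}=1$, the sequence $s_n=\sqrt{v_n}$ is always a scale. If $\|\Lambda\|_\op=o(v_n)$, then $W_n/\sigma_n$ is asymptotically standard normal.
\end{exa}

Tuples of nearby observations can dominate a degenerate statistic, and as in \cite{ws,zhang} we first leave them out. Let $l=l_n$ be even, $b=\lfloor n/l\rfloor$ and $I_k=\{(k-1)l+1,\dots,kl\}$. Let $\cK_j$ be the set of $\bk\in\{1,\dots,b\}^j$ whose entries have pairwise distances at least $2$. The \emph{separated U-statistic} is
\[
U_{n,l}(h)=\frac1{|\cK_m|\,l^m}\sum_{\bk\in\cK_m}\ \sum_{i_1\in I_{k_1}}\cdots\sum_{i_m\in I_{k_m}}h(X_{i_1},\dots,X_{i_m}).
\]
It omits only a fraction $O(1/b)$ of all tuples. Finally, put $D_n=ns_n^{-2}\int_0^1RQ\,du$.

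\begin{theo}\label{main}
Let $h=h_n$ be Hilbertian kernels with a scale $(s_n)$ such that
\begin{equation}\label{L}\tag{L}
\frac n{s_n^2}\int_0^1RQ\,\one_{\{R>\eps s_n\}}\,du\to0\qquad\text{for every }\eps>0.
\end{equation}
Let the block length satisfy
\begin{equation}\label{B}\tag{B}
b\to\infty,\qquad \frac b{s_n^2}\sum_{k\ge1}\min(k,l)\gamma(k)\to0,\qquad (bD_n)^{2m}\alpha(l)\to0.
\end{equation}
Then
\[
\sup_{x\in\mathbb R}\big|P[U_{n,l}(h)-\theta\le x]-P[W_n\le x]\big|\to0.
\]
Under \eqref{L}, such block lengths exist if $D_n^{2m}\alpha(\lfloor\delta n\rfloor)\to0$ for every $\delta>0$.
\end{theo}

For iid data and $m=1$, \eqref{L} is Lindeberg's condition. In Example \ref{exfix} it reduces to the condition $\int_0^1\alpha^{-1}Q^2du<\infty$ of \cite{dmr}, and $D_n$ is constant. The next theorem shows that \eqref{L} is the exact requirement for every mixing rate, tail and scale. This remains so if $\alpha(k)$ is replaced by the larger coefficient $\beta(k)$ of absolute regularity.

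\begin{theo}\label{sharp}
Let $1=\bar\alpha(0)\ge\bar\alpha(1)\ge\dots\to0$, and let $\bar Q$ be a quantile function with $\int_0^1\bar\alpha^{-1}\bar Q^2du<\infty$. Let $(s_n)$ be a positive sequence for which \eqref{L}, formed with $\bar\alpha$ and $\bar Q$, fails. For every $m$ there are a stationary process with $\beta\le\bar\alpha$ and Hilbertian kernels $h_n$ with $Q\le\bar Q$ such that, along a subsequence, $(s_n)$ is a scale and
\[
P\big[U_n(h_n)=0\text{ and }U_{n,l}(h_n)=0\text{ for all }l\big]\ge c>0.
\]
In particular, no sequence of continuous distributions approximates these statistics in Kolmogorov distance.
\end{theo}

For order two, one more condition allows us to put the nearby pairs back.

\begin{theo}\label{full}
Let $m=2$, let the assumptions of Theorem \ref{main} hold for some block lengths, and suppose that $\|A\|^2\int_0^1R^3Q\,du=o(n^3\sigma_n^2)$. Then
\[
\sup_{x\in\mathbb R}\big|P[U_n(h)-EU_n(h)\le x]-P[W_n\le x]\big|\to0,
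\]
and the same holds for $V_n(h)$.
\end{theo}

For positive definite kernels, everything comes down to the size of $v_n$.

\begin{cor}\label{pd}
Let $h_n$ be as in Example \ref{expd}. Suppose that one of the following holds, with constants independent of $n$:
\begin{itemize}
\item[(a)] $\|h_n(X_0,X_0)\|_{L^{p/2}}\le C$ for some $p\in(2,\infty]$, $\alpha(k)\le Ck^{-a}$ with $a(1-2/p)>1$, and
\[
v_n\,n^{-2(1+a/p)/(a+1)}\to\infty;
\]
\item[(b)] $|h_n|\le C$, $\alpha(k)\le Ce^{-ck}$ with $c>0$, and $v_n/(\log n)^2\to\infty$.
\end{itemize}
Let $l=o(n)$ and $lv_n/n\to\infty$, with $l\ge n^{9/10}$ in case (a) and $l/\log n\to\infty$ in case (b). Then \eqref{L} and \eqref{B} hold, so Theorem \ref{main} applies. Neither growth condition on $v_n$ can be weakened.

If $|h_n|\le C$, $\sum_kk^2\alpha(k)\le C$ and $v_n/\sqrt n\to\infty$, then Theorem \ref{full} applies as well.
\end{cor}

\begin{exa}[High-dimensional mean]
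Let $X_i\in\mathbb R^d$ be centered, $d=d_n$, and take the kernel $h(x,y)=\la x,y\ra/d$ of Chen and Qin \cite{cq}. Suppose that the coordinates are uniformly bounded in $L^p$ and that their long run variances are bounded away from zero. Then $v_n\ge cn/\sqrt d$. Whatever the dependence between the coordinates, case (a) allows $d=o(n^{2-4(1+a/p)/(a+1)})$. For $p=\infty$, case (b) allows $d=o(n^2/\log^4n)$.
\end{exa}

The integrated squared error of a density estimator was studied under absolute regularity by Takahata and Yoshihara \cite{ty}. In the following result the pairs $(X_0,X_k)$ need not have densities. Let $K$ be a bounded probability density on $\mathbb R^d$ with compact support, and let $\hat f_n$ be the kernel density estimator with bandwidth $w=w_n\to0$. Put $\psi(x)=w^{-d/2}K((\cdot-x)/w)\in L^2(\mathbb R^d)$, $\varphi=\psi-E\psi(X_0)$ and $h_n(x,y)=\la\varphi(x),\varphi(y)\ra$. Then
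\[
V_n(h_n)=w^d\int(\hat f_n-E\hat f_n)^2\,dx.
\]

\begin{cor}\label{ise}
Let $(X_i)$ be a fixed process in $\mathbb R^d$ such that $X_0$ has a bounded density and $P[X_0=X_k]=0$ for $k\ge1$.
\begin{itemize}
\item[(i)] If $\sum k^2\alpha(k)<\infty$ and $nw^d\to\infty$, then $(V_n(h_n)-EV_n(h_n))/\sigma_n\xrightarrow{\mathcal D}N(0,1)$.
\item[(ii)] Case (a) of Corollary \ref{pd} holds if $\alpha(k)=O(k^{-a})$, $a>1$ and $n^{2(a-1)/(a+1)}w^d\to\infty$. Case (b) holds under geometric mixing if $n^2w^d/\log^4n\to\infty$. In case (b), and in case (a) with $a>2$, $U_{n,l}(h_n)/\sigma_n\xrightarrow{\mathcal D}N(0,1)$.
\end{itemize}
\end{cor}

\begin{rem}
We claim optimality for \eqref{L}, but not for \eqref{B}. The last condition in \eqref{B} does not restrict the kernels in Corollary \ref{pd}. For large $m$ with slow mixing, or for very irregular mixing rates, it can be a restriction, and we do not know whether it is needed. Also, our class of kernels is not defined by continuity, so Theorem \ref{main} does not contain the theorem of \cite{dw} for all $\mathcal P$-Lipschitz-continuous kernels.
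\end{rem}

\section{Bootstrap for U-Statistics with Varying Kernels}

The distribution of $W_n$ depends on the unknown operator $\Lambda$, and one rarely knows whether it is close to normal. For fixed nondegenerate kernels, the block bootstrap is valid by \cite{dw} and a multiplier bootstrap by B\"ucher and Kojadinovic \cite{bk}. Multipliers for degenerate kernels were introduced by Dehling and Mikosch \cite{dm} for iid data. Dependent data with a fixed positive definite kernel were treated by Leucht and Neumann \cite{ln}, Chwialkowski, Sejdinovic and Gretton \cite{csg}, and Dehling, Sharipov and Wendler \cite{dsw}. Zhang \cite{zhang} gives a bootstrap for the high-dimensional inner product kernel.

Let $\zeta_1,\dots,\zeta_b$ be independent symmetric signs, independent of the data. Put $\xi_i=\zeta_k$ on the first half of $I_k$ and $\xi_i=-\zeta_k$ on the second half. For $1\le r\le m$ define
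\[
U^\star_{n,l,r}(h)=\binom mr\frac1{|\cK_m|\,l^m}\sum_{\bk\in\cK_m}\ \sum_{i_1\in I_{k_1}}\cdots\sum_{i_m\in I_{k_m}}\xi_{i_1}\cdots\xi_{i_r}\,h(X_{i_1},\dots,X_{i_m}).
\]
The multipliers sum to zero on each block. This removes $\theta$ and all Hoeffding components of order less than $r$ exactly, so the kernel does not have to be centered. We write $P^\star$ and $E^\star$ for probability and expectation given the data.

\begin{theo}\label{boot}
Let the assumptions of Theorem \ref{main} hold, and let the component of order $r$ dominate, that is, $\var W_{n,r}/\sigma_n^2\to1$. Then
\[
\sup_{x\in\mathbb R}\big|P^\star[U^\star_{n,l,r}(h)\le x]-P[U_{n,l}(h)-\theta\le x]\big|\xrightarrow{\mathcal P}0.
\]
\end{theo}

The nondegenerate case is $r=1$. For completely degenerate kernels the additional assumption holds with $r=m$. In particular, the bootstrap is consistent throughout Corollary \ref{pd}. This gives a test of the hypothesis $\theta=0$.

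\begin{cor}\label{test}
Let $h_n(x,y)=\la\varphi(x),\varphi(y)\ra$ with arbitrary $\theta_n=|\mu|^2$. Suppose that the kernels $\la\varphi(x)-\mu,\varphi(y)-\mu\ra$ and the block lengths are as in case (a) or (b) of Corollary \ref{pd}. Reject when $U_{n,l}(h_n)$ exceeds the $(1-\vartheta)$-quantile of $U^\star_{n,l,2}(h_n)$, where $0<\vartheta<1$. The rejection probability tends to $\vartheta$ if $\theta_n=0$, and to $1$ if $n^2\theta_n/v_n\to\infty$.
\end{cor}

\section{Auxiliary Results}

We will cut the sample into a fixed number of long groups and replace their sums by Gaussian vectors, one at a time. Strong mixing controls the moments of multilinear forms in these sums (Lemma \ref{dec}), and this takes the place of coupling. The difficulty is the remainder in Lindeberg's method. It calls for fourth moments, which need not exist under \eqref{L}. Moreover, the bound has to be in terms of $\Lambda$, although the group sums can be much longer than $s_n$ and $\Lambda$ can be much smaller than $n\cov Y_0$. Lemma \ref{mart} solves this problem.

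In this section the assumptions of Theorem \ref{main} are in force. Replacing $Y_i$ by $Y_i/s_n$ and $B_j$ by $s_n^jB_j/\sigma_n$, we may assume
\[
s_n=\sigma_n=1,\qquad \|B_j\|_{(i)}\le C\quad(0\le i\le j\le m).
\]
Constants $c,C>0$ do not depend on $n$ or on the number $L$ of groups. Inequalities are meant for large $n$.

\subsection{Covariance Inequalities}

\begin{lem}[Merlev\`ede, Peligrad and Utev {\cite[Lemma 2]{mpu}}]\label{cov}
Let $V,V'$ be square integrable random vectors in a separable Hilbert space. Let $\alpha$ be the strong mixing coefficient between them, and $Q_V,Q_{V'}$ the quantile functions of their norms. With an absolute constant $C$,
\[
|E\la V,V'\ra-\la EV,EV'\ra|\le C\int_0^\alpha Q_VQ_{V'}\,du.
\]
\end{lem}

Applying a contraction to $V$ shows that the same bound holds for the trace norm $\|\cov(V,V')\|_{\tr}$. Taking for $V$ the direction of $E[V'|\cF]-EV'$ gives
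\begin{equation}\label{cond}
E\big|E[V'|\cF]-EV'\big|\le C\alpha(\cF,\sigma(V'))\,\|V'\|_\infty.
\end{equation}
In particular $\tr\Lambda\le CD_n$. Since $\|B_j\|_{(0)}^2\le\|B_j\|_{(1)}^2\tr\Lambda$ and $\sigma_n=1$, it follows that $D_n\ge c$. By \eqref{B} we can fix radii $\rho=\rho_n$ with
\begin{equation}\label{rho}
\rho^2/D_n\to\infty,\qquad b^{2m}\rho^{4m}\alpha(l)\to0.
\end{equation}

A \emph{pattern} is a deterministic sequence $\chi_1,\dots,\chi_{bl}$ of signs that is constant on each half of each block. Put $S_J^\chi=\sum_{i\in J}\chi_iY_i$ and $Z_k^\chi=S_{I_k}^\chi$. We write $Z_k$ if $\chi\equiv1$, and $Z_{b+1}=Y_{bl+1}+\dots+Y_n$. Inequalities between operators refer to their quadratic forms.

\begin{lem}\label{block}
There are positive operators $\Xi$ with $\tr\Xi\to0$ such that for all patterns $\chi,\chi'$ and intervals $J\subset\{1,\dots,bl\}$,
\begin{gather*}
\cov S_J^\chi\le\frac{|J|}n\Lambda+\Xi,\qquad \cov Z_k^\chi\le\frac{\Lambda+\Xi}b,\\
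\Big\|\cov(S_J^\chi,S_J^{\chi'})-\frac1n\sum_{i\in J}\chi_i\chi_i'\,\Lambda\Big\|_{\tr}\le\tr\Xi.
\end{gather*}
The covariance of $(Z_1,\dots,Z_{b+1})$ is at most the block diagonal operator with entries $(\Lambda+\Xi)/b$.
\end{lem}

We measure a self-adjoint trace class operator $\Sigma$ by the seminorm
\[
[\Sigma]=\inf\{t>0:\ \pm\Sigma\le t\Lambda+\Xi'\text{ for some }\Xi'\ge0\text{ with }\tr\Xi'\le t\}.
\]
Thus $[\Lambda]\le1$ and $[\Sigma]\le\|\Sigma\|_{\tr}$. On $H\oplus H$, this seminorm and the influences are defined with $\tilde\Lambda=\Lambda\oplus\Lambda$.

\begin{lem}\label{ind}
Let $B$ be a symmetric $j$-linear form on $H$ or $H\oplus H$ with influences at most $C$. For finite measures $\nu_i$ with $\Sigma_i=\int y\otimes y\,d\nu_i(y)$,
\[
\int B^2\,d(\nu_1\times\dots\times\nu_j)\le C[\Sigma_1]\cdots[\Sigma_j].
\]
On $H$, the integral is at most $\|B\|_{(0)}^2+C\tr\Xi$ if all $\Sigma_i\le\Lambda+\Xi$.
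\end{lem}

\begin{lem}\label{dec}
Let $V_1,\dots,V_L$ be Hilbert space valued with $|V_p|\le2\rho$, depending on the observations in successive intervals at distances at least $l$. Let $V'_1,\dots,V'_L$ be independent with the same marginal distributions. If $F$ is continuous, affine in each argument and bounded by $F_{\max}$ on the product of the balls of radius $2\rho$, then
\[
\big|EF(V_1,\dots,V_L)^q-EF(V'_1,\dots,V'_L)^q\big|\le CLF_{\max}^q\,\alpha(l),\qquad q=2,4.
\]
\end{lem}

The last inequality of this subsection is needed only for Theorem \ref{full}.

\begin{lem}\label{cum}
For any $\mathcal N\subset\{1,\dots,n\}^2$, the variance of $\sum_{(i,i')\in\mathcal N}B_2(Y_i,Y_{i'})$ changes by at most $Cn\|B_2\|_{(2)}^2\int_0^1R^3Q\,du$ when $(Y_i)$ is replaced by the centered Gaussian process with the same covariances.
\end{lem}

\subsection{Fourth Moments under the Lindeberg Condition}

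Fix $L\in\mathbb N$ and two sequences of patterns with
\begin{equation}\label{orth}
\max_{t\le bl}\Big|\sum_{i\le t}\chi_i\chi_i'\Big|=o(n).
\end{equation}
They will represent two bootstrap replicates. A \emph{quartic} is a function $f(y)=\int\la x,y\ra^4d\pi(x)$ on $H\oplus H$, where $\pi$ is a finite measure with a finite fourth moment.

\begin{lem}\label{mart}
Let $J\subset\{1,\dots,bl\}$ be intervals with $|J|\le n/L$ and $|J|/n\to1/L$, and let $S=(S_J^\chi,S_J^{\chi'})$. There are $\eps=\eps_n\to0$ and centered random vectors $M$, depending only on $(X_i)_{i\in J}$, with the following properties.
\begin{itemize}
\item[(i)] $|M|\le2\rho$, and $|S-M|\to0$ in probability.
\item[(ii)] $[\cov M-\tilde\Lambda/L]\to0$.
\item[(iii)] There are a centered Gaussian vector $G'$ with $[\cov G']\le C/L$ and a finite measure $\nu$ on $\{|y|\le12\eps\}$ with $\int y\otimes y\,d\nu=\cov M$, such that for every quartic $f$
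\[
Ef(M)\le C\Big(Ef(G')+\int f\,d\nu+\sup_{|y|\le\eps}f(y)\Big).
\]
\end{itemize}
\end{lem}

The vector $M$ is a stopped martingale of Gordin's type \cite{gor}. Janson \cite{jan} used such a martingale for $m$-dependent real arrays with small variance, and the truncation level is taken from Rio \cite{rio}. What matters here is that a single $M$ works for all quartics, so that (iii) can be applied to one argument after another.

\begin{lem}\label{four}
Let $V_1,\dots,V_L$ be independent, each distributed either as a vector $M$ from Lemma \ref{mart} or as $N(0,\tilde\Lambda/L)$. Let $B$ be a form on $H\oplus H$ as in Lemma \ref{ind}, and let $\mathcal T$ be a set of $j$-tuples of distinct indices. Then
\[
\Big\|\sum_{(p_1,\dots,p_j)\in\mathcal T}B(V_{p_1},\dots,V_{p_j})\Big\|_{L^4}^2\le C|\mathcal T|L^{-j}.
\]
\end{lem}

\subsection{Multilinear Forms in Block Sums}

The first lemma shows that a small fraction of the tuples can be neglected.

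\begin{lem}\label{small}
Let $\chi^1,\dots,\chi^j$ be patterns and $|\omega_\bk|\le C$. For fixed $t>0$, uniformly in the patterns and the weights,
\[
P\Big[\Big|\sum_{\bk\in\cK_j}\omega_\bk B_j\big(Z^{\chi^1}_{k_1},\dots,Z_{k_j}^{\chi^j}\big)\Big|>t\Big]\le\frac{C\|B_j\|_{(0)}^2}{t^2b^j}\sum_{\bk\in\cK_j}\omega_\bk^2+o(1).
\]
\end{lem}

The second is the invariance principle behind Theorems \ref{main} and \ref{boot}. Put
\[
P_j(\chi)=\sum_{\bk\in\cK_j}B_j(Z^\chi_{k_1},\dots,Z^\chi_{k_j}).
\]

\begin{lem}\label{inv}
Under \eqref{orth}, for all fixed real $t_j,t_j'$,
\[
E\,e^{\mathrm i\sum_j(t_jP_j(\chi)+t_j'P_j(\chi'))}-E\,e^{\mathrm i\sum_jt_jW_{n,j}}\,E\,e^{\mathrm i\sum_jt'_jW_{n,j}}\to0.
\]
\end{lem}

\section{Proofs}

The normalization $s_n=\sigma_n=1$ is used for the lemmas and for Theorems \ref{main}, \ref{full} and \ref{boot}. The other statements are proved in the original units.

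\subsection{Auxiliary Results}

\begin{proof}[Proof of Lemma \ref{block}]
Let $\Gamma_k=E[Y_0\otimes Y_k]$ and
\[
\Theta=\sum_{k\ge1}\min(k,l)\big(|\Gamma_k|+|\Gamma_k^*|\big),\qquad\Xi=6b\Theta.
\]
By Lemma \ref{cov}, $\|\Gamma_k\|_{\tr}\le C\gamma(k)$, so $\tr\Xi\to0$ by \eqref{B}. The singular value decomposition gives
\begin{equation}\label{svd}
2|\la x,\Gamma_ky\ra|\le\la x,|\Gamma_k^*|x\ra+\la y,|\Gamma_k|y\ra.
\end{equation}
The coefficient of $\Gamma_k$ in $\cov(S_J^\chi,S_J^{\chi'})$ differs from $\sum_J\chi_i\chi_i'$ by at most the $\ell^1$-distance between $\chi'\one_J$ and its shift by $k$. This distance is at most $4b\min(|k|,l)$, and at most $4\min(|k|,l)$ if $J$ is a single block. The three displayed bounds follow, with $\cov Z_k^\chi\le(l/n)\Lambda+4\Theta$.

For each lag $k$, at most $2\min(k,l)$ pairs of times have exactly one end in a given block. By \eqref{svd}, the covariances between different blocks are therefore dominated by adding $2\Theta$ to each diagonal entry.
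\end{proof}

\begin{proof}[Proof of Lemma \ref{ind}]
With the other arguments fixed, $B^2$ has the form $\la x,y_i\ra^2$, and its $\nu_i$-integral is $\la x,\Sigma_ix\ra$. So the integral is linear and increasing in each $\Sigma_i$. Replace $\Sigma_i$ by a majorant $t_i\Lambda+\Xi_i$, expand, and diagonalize the $\Xi_i$. The term with $\Xi_i$ at the positions $i\in I$ is at most $\|B\|_{(|I|)}^2\prod_{i\in I}\tr\Xi_i\prod_{i\notin I}t_i$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dec}]
Write $F=F_0+\la x,V_L\ra$, where $F_0$ and $x$ depend on $V_1,\dots,V_{L-1}$ and $|F_0|+2\rho|x|\le F_{\max}$. In the Hilbert tensor product,
\[
F^q=\big\la(F_0,2\rho x)^{\otimes q},(1,V_L/2\rho)^{\otimes q}\big\ra.
\]
By Lemma \ref{cov}, replacing $V_L$ by an independent copy changes $EF^q$ by at most $CF_{\max}^q\alpha(l)$. Condition on this copy and continue with $V_{L-1}$.
\end{proof}

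\begin{proof}[Proof of Lemma \ref{cum}]
By homogeneity we may take $\|B_2\|_{(2)}=1$. The two sums have the same mean, so we compare the expectations of $\Psi=B_2(Y_{i_1},Y_{i_2})B_2(Y_{i_3},Y_{i_4})$. The Gaussian expectation is a sum over the three pairings of the indices. A pairing with lags $k,k'$ contributes at most $\|\Gamma_k\|_{\tr}\|\Gamma_{k'}\|_{\tr}$ in absolute value.

Order the four indices, and let $g$ and $g'$ be the largest and the smallest of the three gaps. Then $\Psi$ is the inner product, in $\mathbb R$, $H$ or $H\otimes H$, of a function of the variables before the gap $g$ and a function of those after it. Each of these functions is bounded in norm by the product of the norms of its arguments. A product of $i\le3$ such norms has quantile function at most $Q(u/3)^i$. By Lemma \ref{cov}, up to an error $C\int_0^{\alpha(g)}Q^4du$, the expectation $E\Psi$ is zero if $g$ is an outer gap. If $g$ is the middle gap, it equals the pairing that does not cross $g$, up to the same error. Every other pairing is at most $C\gamma(g)\gamma(g')$.

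Summation over the indices gives the bound
\[
Cn\sum_{g\ge0}\Big((g+1)^2\int_0^{\alpha(g)}Q^4du+(g+1)\gamma(g)\sum_{g'\ge0}\gamma(g')\Big)\le Cn\Big(\int R^3Q+\int R^2\int RQ\Big).
\]
As $R^2$ and $RQ$ are nonincreasing, $\int R^2\int RQ\le\int R^3Q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mart}]
\emph{Step 1: Truncation.} By \eqref{L} we can let $\eps=\eps_n\to0$ so slowly that
\[
\lambda:=n\int_0^1RQ\,\one_{\{R>\eps\}}\,du=o(\eps^2).
\]
As $D_n\ge c$, the number $u_0=\inf\{u:R(u)\le\eps\}$ is less than $1$. We have $\lambda=n\int_0^{u_0}RQ$, and $R(u_0)\le\eps$ by right continuity. From $c\le D_n\le\lambda+n\eps Q(u_0)$ we get $Q(u_0)>\eps/n$. So $q=\lfloor\eps/Q(u_0)\rfloor$ satisfies
\[
1\le\alpha^{-1}(u_0)\le q<n,\qquad \eps/2\le qQ(u_0)\le\eps.
\]
Let $Y_i'$ be the centered version of $Y_i\one_{\{|Y_i|\le Q(u_0)\}}$, and let $Y_i''=Y_i-Y_i'$. The quantile function of $|Y_i|\one_{\{|Y_i|>Q(u_0)\}}$ is at most $Q\one_{(0,u_0)}$, so Lemma \ref{cov} gives
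\begin{equation}\label{tail}
\sum_{i,i'=1}^n\|\cov(Y_i'',Y_{i'}'')\|_{\tr}\le C\lambda.
\end{equation}

Cut $J$ into $N\le2n/q$ consecutive pieces of length $q$; the last may be shorter. Let $y_j$ be the sum of $(\chi_iY_i',\chi_i'Y_i')$ over the $j$th piece, with $y_j=0$ for $j>N$. Then $|y_j|\le3\eps$, and $S'=\sum_jy_j$ satisfies $E|S-S'|^2\le C\lambda$. Let $\cF_j$ be generated by the observations in the first $j$ pieces, with $\cF_0$ trivial. The mixing coefficient between $\cF_i$ and $(y_j)_{j>i+g}$ is at most $\alpha(gq)$. Since $\alpha(q)\le u_0$,
\begin{equation}\label{eta}
\eta:=N\sum_{g\ge1}\alpha(gq)\le\frac{2n}{q^2}\int_0^{u_0}\alpha^{-1}\,du\le\frac{2\lambda}{q^2Q(u_0)^2}\le\frac{8\lambda}{\eps^2}\to0.
\end{equation}

\emph{Step 2: The martingale.} Put
\[
z_j=E[y_{j+1}|\cF_j],\qquad e_j=E[y_{j+1}|\cF_{j-1}],\qquad d_j=y_j+z_j-z_{j-1}-e_j.
\]
The $d_j$ are martingale differences with $|d_j|\le12\eps$, and $z_0=z_N=0$. Let $\tau_0$ be the largest $j\le N$ with $|e_1|+\dots+|e_j|\le\eps$. It is a stopping time, because $e_j$ is $\cF_{j-1}$-measurable. By \eqref{cond}, $E|e_j|\le C\eps\alpha(q)$, so $P[\tau_0<N]\le C\eta$. Define
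\[
\tau=\min\big(\tau_0,\ \inf\{j:|d_1+\dots+d_j|>\rho\}\big),\qquad M=\sum_{j\le\tau}d_j.
\]
Then $M$ is centered and $|M|\le2\rho$. We introduce the operators
\begin{align*}
T_j&=y_j\otimes y_j+y_j\otimes y_{j+1}+y_{j+1}\otimes y_j,\qquad \bar T_j=T_j-ET_j,\\
\Delta_j&=z_{j-1}\otimes e_j+e_j\otimes z_{j-1}+e_j\otimes e_j.
\end{align*}
They satisfy $\|\bar T_j\|_{\tr}\le C\eps^2$ and $\sum_{j\le\tau}\|\Delta_j\|_{\tr}\le C\eps^2$. As $d_j$ is $y_j+z_j$ minus its conditional mean,
\[
E[d_j\otimes d_j|\cF_{j-1}]=E[T_j+z_j\otimes z_j|\cF_{j-1}]-z_{j-1}\otimes z_{j-1}-\Delta_j.
\]
Summing up to $\tau$, we obtain for every $i\ge0$
\begin{equation}\label{qv}
E\Big[\sum_{i<j\le\tau}d_j\otimes d_j\Big|\cF_i\Big]=E\Big[\sum_{i<j\le\tau}(T_j-\Delta_j)+\one_{\{\tau>i\}}(z_\tau\otimes z_\tau-z_i\otimes z_i)\Big|\cF_i\Big].
\end{equation}

The sum $\sum_{i<j\le k}ET_j$ differs from $\cov(y_{i+1}+\dots+y_k)$ in two ways. It contains the boundary term $E[y_k\otimes y_{k+1}+y_{k+1}\otimes y_k]$, whose absolute value we call $\Pi_k$. It omits the covariances of nonadjacent pieces, whose trace norms add up to at most $C\eps^2\eta$ over all of $J$. Bounding these covariances and those in \eqref{tail} by their absolute values and using Lemma \ref{block}, we find one positive operator $\Lambda_1=4\tilde\Lambda/L+\Xi_1$ with $\Xi_1\ge0$ and $\tr\Xi_1\to0$ such that
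\begin{equation}\label{det}
\pm\sum_{i<j\le k}ET_j\le\Lambda_1+\Pi_k,\qquad\tr\Pi_k\le C\eps^2\qquad(0\le i\le k\le N).
\end{equation}

\emph{Step 3: Proof of (i) and (ii).} Split $\{\tau<j\}$ into $\{\tau\le j-2\}\in\cF_{j-2}$ and $\{\tau=j-1\}$. Applying Lemma \ref{cov} to the real variables $\tr(O\bar T_j)$ with $\|O\|_\op\le1$ gives
\[
\sum_{j\le N}\big\|E[\one_{\{\tau<j\}}\bar T_j]\big\|_{\tr}\le C\eps^2\sum_{j\le N}\big(\alpha(q)+P[\tau=j-1]\big)\le C\eps^2.
\]
So \eqref{qv} with $i=0$ shows that
\begin{equation}\label{covM}
\Big\|\cov M-\sum_{j\le N}P[\tau\ge j]\,ET_j\Big\|_{\tr}\le C\eps^2.
\end{equation}
By \eqref{det}, $E|M|^2\le\tr\Lambda_1+C\eps^2\le CD_n$. Hence
\[
P[\tau<N]\le C\eta+P[|M|>\rho]\to0.
\]
On $\{\tau=N\}$ we have $|M-S'|=|\sum_je_j|\le\eps$, which proves (i).

By \eqref{det}, replacing $P[\tau\ge j]$ by $1$ in \eqref{covM} costs at most $P[\tau<N][\Lambda_1]+C\eps^2$ in the seminorm $[\cdot]$. Thus $[\cov M-\cov S']\to0$. Next,
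\[
\pm(\cov S'-\cov S)\le\eps\cov S+(1+1/\eps)\cov(S-S'),
\]
so $[\cov S'-\cov S]\to0$. Finally, $[\cov S-\tilde\Lambda/L]\to0$ by Lemma \ref{block} and \eqref{orth}. This proves (ii).

\emph{Step 4: Proof of (iii).} Let $G'$ be $N(0,\Lambda_1)$, and let $\nu$ be the sum of the distributions of the vectors $d_j\one_{\{j\le\tau\}}$, $j\le N$. Fix a quartic $f$ with measure $\pi$, and put $\kappa^2=\sup_{|y|\le\eps}f(y)$. We identify an operator $\Sigma$ with the function $\Sigma(x)=\la x,\Sigma x\ra$ in the Hilbert space $L^2(\pi)$, whose norm we denote by $\|\cdot\|_\pi$. Diagonalization gives $\|\Sigma\|_\pi\le\kappa\eps^{-2}\|\Sigma\|_{\tr}$. In particular $\|\bar T_j\|_\pi\le C_0\kappa$ for a constant $C_0$.

Put $\Phi_i=E[\sum_{j\ge i+2}\bar T_j|\cF_i]$. By \eqref{cond}, applied in $L^2(\pi)$,
\begin{equation}\label{gap}
E\big\|E[\bar T_j|\cF_{j-g-1}]\big\|_\pi\le C\kappa\,\alpha(gq),\qquad 1\le g<j.
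\end{equation}
We claim that
\begin{equation}\label{phi}
\sum_{i\le N}E\|\Phi_i\|_\pi\le C\kappa\eta,\qquad E\|\Phi_\tau\|_\pi^2\le C\kappa^2\eta.
\end{equation}
The first bound is immediate from \eqref{gap}. For the second, fix $g\ge1$. Bound the first $g-1$ terms of $\Phi_i$ trivially, and in the others condition on $\cF_{j-g-1}$ first. This gives
\[
\|\Phi_i\|_\pi\le(g-1)C_0\kappa+E\Big[\sum_{g<j\le N}\big\|E[\bar T_j|\cF_{j-g-1}]\big\|_\pi\,\Big|\,\cF_i\Big]
\]
for every $i$, and hence for $i=\tau$. By \eqref{gap}, $E(\|\Phi_\tau\|_\pi-(g-1)C_0\kappa)_+\le C\kappa N\alpha(gq)$. Therefore
\[
E\|\Phi_\tau\|_\pi^2=2\int_0^\infty E(\|\Phi_\tau\|_\pi-t)_+\,dt\le C\kappa^2N\sum_{g\ge1}\alpha(gq),
\]
as claimed.

For fixed $x$, let $a_j=\la x,d_j\ra^2\one_{\{j\le\tau\}}$ and $V=\sum_ja_j$. Burkholder's inequality gives $E\la x,M\ra^4\le CEV^2$, and
\[
V^2\le3\sum_ia_i^2+2\sum_ia_i\sum_{j>i+1}a_j.
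\]
We apply \eqref{qv}, with $i+1$ in place of $i$, to the inner sum and use \eqref{det} for the terms $ET_j$. If $a_i\ne0$, then $\tau\ge i$, and so
\[
\sum_{i+1<j\le\tau}\bar T_j=\sum_{j\ge i+2}\bar T_j-\sum_{j\ge\tau+2}\bar T_j-\one_{\{\tau>i\}}\bar T_{\tau+1}.
\]
Since $a_i$ is measurable with respect to both $\cF_i$ and $\cF_\tau$, the two sums on the right may be replaced by $\Phi_i$ and $\Phi_\tau$ under the expectation. We arrive at
\[
EV^2\le3\sum_iEa_i^2+2\sum_iE[a_i\Phi_i(x)]+2E\big[V\big(\Lambda_1(x)+|\Phi_\tau(x)|+\Upsilon(x)\big)\big],
\]
where
\[
\Upsilon(x)=\Pi_\tau(x)+|\bar T_{\tau+1}(x)|+\la x,z_\tau\ra^2+\sum_{j\le\tau}|\Delta_j(x)|.
\]
Use $2Vt\le V^2/2+2t^2$ in the last term, move $EV^2/2$ to the left, and integrate with respect to $\pi$. Almost surely $\|a_i\|_\pi\le C\kappa$ and $\|\Upsilon\|_\pi\le C\kappa$. With \eqref{phi} we get
\[
Ef(M)\le C\Big(\int f\,d\nu+\|\Lambda_1\|_\pi^2+\kappa^2(1+\eta)\Big).
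\]
As $Ef(G')=3\|\Lambda_1\|_\pi^2$, this is (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{four}]
If $B^4$ is integrated over all arguments but one, the result is a quartic in that argument. Apply Lemma \ref{mart}(iii) successively to each non-Gaussian argument. This bounds $EB(V_{p_1},\dots,V_{p_j})^4$ by a constant times a supremum of integrals $\int B^4d(\nu_1\times\dots\times\nu_j)$. Here each $\nu_i$ is either a centered Gaussian distribution or a measure on $\{|y|\le12\eps\}$, namely $\nu$ or a point mass. For large $n$ we have $(12\eps)^2\le1/L$, and in every case $[\Sigma_i]\le C/L$.

Fix the non-Gaussian arguments, and let $E_G$ denote integration over the Gaussian ones. By Lemma \ref{ind}, $E_GB^2\le CL^{-j}$. Gaussian hypercontractivity gives
\[
E_GB^4\le9^j(E_GB^2)^2\le CL^{-j}E_GB^2.
\]
Integrating over the remaining arguments and using Lemma \ref{ind} again, we obtain
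\[
EB(V_{p_1},\dots,V_{p_j})^4\le CL^{-2j}.
\]
Martingale differences satisfy $\|\sum_pd_p\|_{L^4}^2\le C\sum_p\|d_p\|_{L^4}^2$. Apply this to the sum over $\mathcal T$, grouped by the largest index. Then include that variable in the initial $\sigma$-field and repeat with the next largest index. After $j$ steps the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
We first bound the block sums without losing their centering. Adjoin iid uniform variables, independent of the process, to the $X_i$; this does not change $\alpha(l)$. Let $Z=Z_k^\chi$. By Lemma \ref{block}, $E|Z|^2\le CD_n/b$. Let $\Omega_Z$ be the union of $\{|Z|>\rho\}$ and an event of probability $D_n/(b\rho^2)$ determined by a uniform variable in block $k$. Put $\hat Z=Z$ off $\Omega_Z$ and $\hat Z=E[Z|\Omega_Z]$ on $\Omega_Z$. Then $E\hat Z=0$, and by Jensen's inequality $\cov\hat Z\le\cov Z$ and $|\hat Z|\le C\rho$. The probability that any of the $jb$ block sums is changed is $O(D_n/\rho^2)=o(1)$.

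Split $\cK_j$ into finitely many classes according to the order and the parities of $k_1,\dots,k_j$. By symmetry it suffices to treat a class with $k_1<\dots<k_j$. Let $F_\bk$ be the value of $B_j$ at the modified block sums, and let $\bk,\bk'$ belong to this class.

If $k_j>k_j'$, then all other indices in $F_\bk F_{\bk'}$ are at most $k_j-2$. The product is linear in the centered vector from block $k_j$, so its expectation is $O(\rho^{2j}\alpha(l))$ by Lemma \ref{cov}. The case $k_j<k_j'$ is the same. If $k_j=k_j'$, the product has the form $\la x\otimes x',\hat Z\otimes\hat Z\ra$, where $x,x'$ depend on blocks up to $k_j-2$. With an error of the same order we replace $\hat Z$ by an independent copy, condition on it, and go on with $k_{j-1},k'_{j-1}$. By Lemmas \ref{block} and \ref{ind}, we end with
\[
|EF_\bk F_{\bk'}|\le\one_{\{\bk=\bk'\}}\,b^{-j}\big(\|B_j\|_{(0)}^2+C\tr\Xi\big)+C\rho^{2j}\alpha(l).
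\]
There are at most $b^{2j}$ pairs, so \eqref{rho} and Chebyshev's inequality complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{inv}]
Constants may now depend on the $t_j,t_j'$. On $H\oplus H$ define
\[
\tilde B_j\big((y_1,y_1'),\dots,(y_j,y_j')\big)=t_jB_j(y_1,\dots,y_j)+t_j'B_j(y_1',\dots,y_j').
\]
These forms have bounded influences. Fix $L\ge m$ and put
\[
F(y_1,\dots,y_L)=\sum_{j=1}^m\ \sum_{p_1,\dots,p_j\text{ distinct}}\tilde B_j(y_{p_1},\dots,y_{p_j}).
\]
With $g=\lfloor b/L\rfloor$, let the $p$th group consist of the blocks $(p-1)g+1,\dots,pg-1$. Successive groups are separated by one block. Let $S_p$ and $M_p$ be the vectors of Lemma \ref{mart} for the $p$th group. Let $G_1,\dots,G_L$ be independent $N(0,\tilde\Lambda/L)$, independent of the data.

\emph{From blocks to groups.} The difference $\sum_j(t_jP_j(\chi)+t_j'P_j(\chi'))-F(S_1,\dots,S_L)$ consists of the tuples in $\cK_j$ that do not lie in $j$ different groups. There are at most $Cb^j(1/L+L/b)$ of them. By Lemma \ref{small}, the difference exceeds $t$ in absolute value with probability at most $C/(Lt^2)+o(1)$.

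\emph{From $S_p$ to $M_p$.} Choose $\delta_n\to0$ with $P[|S_p-M_p|>\delta_n]\to0$, and put $N_p=(S_p-M_p)\one_{\{|S_p-M_p|\le\delta_n\}}$. With probability tending to one, $S_p=M_p+N_p$ for all $p$. Expand $F$ accordingly. By Lemmas \ref{dec} and \ref{ind}, each of the finitely many terms containing some $N_p$ has second moment $O(\delta_n^2+\rho^{2m}\alpha(l))$. So $F(S_1,\dots,S_L)-F(M_1,\dots,M_L)\to0$ in probability.

\emph{From $M_p$ to $G_p$.} For each $p$ write
\[
F(M_1,\dots,M_{p-1},y,G_{p+1},\dots,G_L)=F_0+\la x,y\ra.
\]
We apply Lemmas \ref{cov} and \ref{dec} conditionally on the Gaussian vectors. For fixed $L$, we have $\rho|x|=O((\rho+\max_i|G_i|)^m)$, and the fourth moment of this bound is $O(\rho^{4m})$. So all errors from these two lemmas are $O(\rho^{4m}\alpha(l))=o(1)$. Lemma \ref{cov} gives
\[
E\big[e^{\mathrm iF_0}\la x,M_p\ra\big]=o(1),\qquad E\big[e^{\mathrm iF_0}\la x,M_p\ra^2\big]=E\big[e^{\mathrm iF_0}\la x,\cov(M_p)x\ra\big]+o(1).
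\]
By Lemma \ref{mart}(ii), $\pm(\cov M_p-\cov G_p)\le\Sigma$ for a positive operator $\Sigma$ with $[\Sigma]\to0$. If $G''$ is $N(0,\Sigma)$ and independent of everything else, then $E\la x,\Sigma x\ra=E\la x,G''\ra^2\to0$ by Lemmas \ref{dec} and \ref{ind}. Hence the Taylor expansions of $Ee^{\mathrm i(F_0+\la x,M_p\ra)}$ and $Ee^{\mathrm i(F_0+\la x,G_p\ra)}$ agree to second order, up to $o(1)$.

The form $\tilde B_j$ occurs in $\la x,y\ra$ with at most $CL^{j-1}$ tuples. Lemmas \ref{dec} and \ref{four} therefore give
\[
E\la x,M_p\ra^4+E\la x,G_p\ra^4\le CL^{-2}+o(1).
\]
So the third order remainders are at most $CL^{-3/2}+o(1)$. Summing over $p$, we get
\[
\big|Ee^{\mathrm iF(M_1,\dots,M_L)}-Ee^{\mathrm iF(G_1,\dots,G_L)}\big|\le CL^{-1/2}+o(1).
\]

\emph{From $G_p$ to $W_n$.} Realize the $G_p$ as the increments, over intervals of length $1/L$, of two independent copies of the Brownian motion. Let $W_{n,j}$ and $W'_{n,j}$ be the corresponding integrals. Then $F(G_1,\dots,G_L)$ is obtained from $\sum_j(t_jW_{n,j}+t_j'W_{n,j}')$ by omitting the points at which two time variables lie in the same interval. By the It\^o isometry, the difference has variance at most $C/L$.

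Now let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{U-Statistic Lindeberg Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The average of $\varphi(X_i)$ over $I_k$ is $\mu+Z_k/l$. Expanding $A$ gives the Hoeffding decomposition
\begin{equation}\label{hoeffding}
U_{n,l}(h)-\theta=\sum_{j=1}^m\sum_{\bk\in\cK_j}\omega_\bk B_j(Z_{k_1},\dots,Z_{k_j}).
\end{equation}
Here $\omega_\bk$ is $(n/l)^j/|\cK_m|$ times the number of extensions of $\bk$ to an element of $\cK_m$, so $\omega_\bk=1+O(1/b)$. By Lemma \ref{small}, $U_{n,l}(h)-\theta=\sum_jP_j(1)+o_P(1)$. Apply Lemma \ref{inv} with $\chi\equiv1$, with $\chi'$ alternating between half blocks, and with $t_j'=0$. It shows that the difference of the characteristic functions of $U_{n,l}(h)-\theta$ and $W_n$ tends to zero pointwise.

The variable $W_n$ has variance one and is an $L^2$-limit of Gaussian polynomials of degree at most $m$. The inequality of Carbery and Wright \cite{cw} gives $P[|W_n-x|\le\delta]\le C\delta^{1/m}$ for all $x$ and $\delta>0$. So every subsequence has a further subsequence along which $W_n$ converges to a continuous distribution. Along it, $U_{n,l}(h)-\theta$ has the same limit, and both distribution functions converge uniformly.

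For the last assertion, note that for every $\eps>0$
\[
b\sum_{k\ge1}\min(k,l)\gamma(k)\le b\int_0^1\min(R^2,lRQ)\,du\le b\eps^2+n\int_0^1RQ\one_{\{R>\eps\}}\,du.
\]
So the second and third conditions in \eqref{B} hold for $l=2\lfloor\delta n\rfloor$ with any fixed small $\delta$. They still hold if $\delta=\delta_n\to0$ slowly enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $j(u)=\bar\alpha^{-1}(u)$ and $\bar R=j\bar Q$. Take a Poisson process of points $(t,u,v,\zeta)\in\mathbb Z\times(0,1)^2\times\{-1,1\}$, with intensity $du\,dv/(3j(u))$ for each $t$ and with symmetric signs $\zeta$. Such a point is said to cover the times $t,\dots,t+j(u)-1$. Let $X_i=(u,v,\zeta)$ if exactly one point covers $i$, and $X_i=0$ otherwise. This process is stationary, and the mean number of points covering a given time is $1/3$.

For $k\ge1$, the mean number of points covering both $0$ and $k$ is
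\[
\int_0^1\frac{(j(u)-k)_+}{3j(u)}\,du\le\frac{\bar\alpha(k)}3.
\]
If these points are deleted, $(X_i)_{i\le0}$ and $(X_i)_{i\ge k}$ become independent. The deletion changes their joint distribution and each of the two marginals by at most $\bar\alpha(k)/3$ in total variation. Hence $\beta(k)\le\bar\alpha(k)$.

Since \eqref{L} fails, there are $\eps,c_0>0$ and $p_n\in(0,1]$ such that, along a subsequence,
\[
np_n\int_{\{\bar R>\eps s_n\}}\bar R\bar Q\,du=c_0s_n^2.
\]
Call a point selected if $\bar R(u)>\eps s_n$ and $v\le p_n$. Put $\varphi_n(u,v,\zeta)=\zeta\bar Q(u)$ for selected points and $\varphi_n=0$ otherwise. Let $h_n(x_1,\dots,x_m)=\prod_i\varphi_n(x_i)$. Then $\mu=0$ and $Q\le\bar Q$.

Different points have independent signs. The probability that no further point covers $0$ or $k$ is at least $e^{-2/3}$. So $E\varphi_n(X_0)\varphi_n(X_k)$ equals
\[
p_n\int_{\{\bar R>\eps s_n\}}\bar Q^2\,\frac{(j-|k|)_+}{3j}\,du
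\]
up to a factor in $[e^{-2/3},1]$. As $\sum_{k\in\mathbb Z}(j-|k|)_+=j^2$, we get $\Lambda\asymp s_n^2$. Only $B_m$ is nonzero, and $\|B_m\|_{(i)}=n^{-m}\Lambda^{(m-i)/2}$. Thus $(s_n)$ is a scale.

Since $1/j=\bar R\bar Q/\bar R^2$, the mean number of selected points that cover one of the times $1,\dots,n$ is at most
\[
p_n\int_{\{\bar R>\eps s_n\}}\frac{n+j}{3j}\,du\le1+\frac{c_0}{\eps^2}.
\]
So with probability at least $\exp(-1-c_0/\eps^2)$, we have $\varphi_n(X_i)=0$ for $i=1,\dots,n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
With $S=Y_1+\dots+Y_n$,
\begin{align*}
V_n(h)-\theta&=B_1(S)+B_2(S,S),\\
U_n(h)-\theta&=B_1(S)+\frac n{n-1}\Big(B_2(S,S)-\sum_{i=1}^nB_2(Y_i,Y_i)\Big).
\end{align*}
The difference $B_1(S)-P_1(1)=B_1(Z_{b+1})$ has variance $O(1/b)$. Moreover, $|EP_2(1)|\le Cn\sum_{k>l}\gamma(k)\to0$ by \eqref{B}. In view of the proof of Theorem \ref{main}, it remains to show that the variances of $B_2(S,S)-P_2(1)$ and $\sum_iB_2(Y_i,Y_i)$ tend to zero. By assumption $n\|B_2\|_{(2)}^2\int R^3Q\to0$, so by Lemma \ref{cum} we may take $(Y_i)$ Gaussian.

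The first variable is a sum of $B_2(Z_k,Z_{k'})$ over a symmetric set of $O(b)$ pairs. A Gaussian quadratic form with operator $O$ and covariance $\Sigma$ has variance $2\tr(O\Sigma O\Sigma)$, which is increasing in $\Sigma$. Inserting the block diagonal bound of Lemma \ref{block} and using Lemma \ref{ind}, we get a variance $O(1/b)$. The variance of the second variable is at most
\[
Cn\|B_2\|_{(2)}^2\sum_{k\ge0}\gamma(k)^2\le Cn\|B_2\|_{(2)}^2\Big(\int RQ\Big)^2\le Cn\|B_2\|_{(2)}^2\int R^3Q\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{pd}]
We take $s_n^2=v_n$, so that $D_n=O(n/v_n)$.

(a) Here $Q(u)\le Cu^{-1/p}$ and $\alpha^{-1}(u)\le Cu^{-1/a}$. With $\varkappa=(a+1)/(1+a/p)>2$, this gives $\int RQ\one_{\{R>x\}}\le Cx^{2-\varkappa}$. So \eqref{L} holds if $nv_n^{-\varkappa/2}\to0$, which is the assumption.

Put $a'=a(1-2/p)$. Then $\gamma(k)=O(k^{-a'})$ and $n/v_n=o(n^{(a'-1)/(a+1)})$. The second expression in \eqref{B} is $O(n/(lv_n))$ if $a'>2$, and $O((n/v_n)l^{1-a'}\log l)$ if $a'\le2$. It tends to zero in both cases. The third expression tends to zero because $a'\le a$ and
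\[
\frac4{10}+4\,\frac{a-1}{a+1}<\frac{9a}{10}\qquad\text{for all }a>1.
\]

(b) Here $\int RQ\one_{\{R>x\}}\le Ce^{-c'x}$ for some $c'>0$, $\sum_kk\gamma(k)\le C$ and $bD_n=O(n^2)$. Both \eqref{L} and \eqref{B} follow.

For $\bar\alpha(k)=(k+1)^{-a}$ and $\bar Q(u)=u^{-1/p}$, the integral in (a) is of exact order $x^{2-\varkappa}$ for $x\ge1$. For $\bar\alpha(k)=e^{-k}$ and $\bar Q=1$, it is at least $e^{-x}$. So \eqref{L} fails for every sequence that violates the respective growth condition. Theorem \ref{sharp} with $m=2$ then gives a counterexample. Its kernels are positive definite, and their $v_n$ has the prescribed order along a subsequence.

Finally, $\sum k^2\alpha(k)\le C$ implies $\alpha(k)=O(k^{-3})$ and, for bounded kernels, $\int R^3Q=O(1)$. If $v_n/\sqrt n\to\infty$, then (a) holds with $a=3$ and $p=\infty$, and $n^3\sigma_n^2=v_n^2/n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ise}]
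The features are uniformly bounded. Let $\Sigma=E[\psi(X_0)\otimes\psi(X_0)]$. Young's convolution inequality gives $\|\Sigma\|_\op\le Cw^d$, and therefore also $|E\psi(X_0)|^2\le Cw^d$. For an independent copy $X_0'$, the density of $X_0-X_0'$ is continuous and positive at $0$. Hence
\[
\|\Sigma\|_\HS^2=E\la\psi(X_0),\psi(X_0')\ra^2\asymp w^d.
\]
With $\Gamma_k=E[Y_0\otimes Y_k]$,
\[
\la\Gamma_k,\Sigma\ra_\HS=E\la\psi(X_0),\Sigma\psi(X_k)\ra+O(w^{2d}).
\]
For $k=0$ this is asymptotic to $\|\Sigma\|_\HS^2$. For fixed $k\ne0$ it is $o(w^d)$, because $|\la\psi(x),\Sigma\psi(y)\ra|\le Cw^d\one_{\{|x-y|\le Cw\}}$ and there are no ties. By Lemma \ref{cov}, $|\la\Gamma_k,\Sigma\ra_\HS|\le Cw^d\alpha(|k|)$. Dominated convergence gives $\la\Lambda,\Sigma\ra_\HS\sim n\|\Sigma\|_\HS^2$, and so
\[
v_n\ge cnw^{d/2}.
\]
Under each of the stated bandwidth conditions, Corollary \ref{pd} now applies. If $\alpha(k)=o(k^{-2})$, then
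\[
\|\Lambda\|_\op\le Cn\sum_{k\ge0}\min(w^d,\alpha(k))=o(nw^{d/2}),
\]
and $W_n/\sigma_n$ is asymptotically standard normal.
\end{proof}

\subsection{Consistency of the Bootstrap}

\begin{proof}[Proof of Theorem \ref{boot}]
Write $U^\star=U^\star_{n,l,r}(h)$. As $\sum_{i\in I_k}\xi_i\varphi(X_i)=Z_k^\xi$, we have, with the weights from \eqref{hoeffding},
\[
U^\star=\sum_{j=r}^m\binom jr\sum_{\bk\in\cK_j}\omega_\bk B_j\big(Z^\xi_{k_1},\dots,Z^\xi_{k_r},Z_{k_{r+1}},\dots,Z_{k_j}\big).
\]
By assumption, $\|B_j\|_{(0)}\to0$ for $j\ne r$. Lemma \ref{small}, applied conditionally on $\xi$, shows that $U^\star-P_r(\xi)\to0$ in probability.

Following Hoeffding \cite{hoef2}, we take a second replicate $U^{\star\star}$ with independent multipliers $\xi'$. By Kolmogorov's inequality, $\max_t|\sum_{i\le t}\xi_i\xi_i'|\le nb^{-1/4}$ with probability tending to one. Lemma \ref{inv} holds for every sequence of pairs of patterns with this property, and hence uniformly in them. With $\phi_n(t)=Ee^{\mathrm itW_{n,r}}$, we conclude that
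\[
Ee^{\mathrm i(tU^\star+t'U^{\star\star})}-\phi_n(t)\phi_n(t')\to0.
\]
The choices $t'=0$ and $t'=-t$ give $E|E^\star e^{\mathrm itU^\star}-\phi_n(t)|^2\to0$ for every $t$.

Every subsequence has a further subsequence along which $W_n$, and hence $W_{n,r}$, converges to a continuous distribution. By Fubini's theorem we may also assume that, almost surely, $E^\star e^{\mathrm itU^\star}$ converges to the characteristic function of this limit for almost all $t$. By L\'evy's continuity theorem, the conditional distribution functions then converge uniformly, almost surely. Together with Theorem \ref{main}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{test}]
Let $h^0_n$ be the centered kernel. Then $U^\star_{n,l,2}(h_n)=U^\star_{n,l,2}(h_n^0)$. If $\theta_n=0$, the claim follows from Theorems \ref{main} and \ref{boot}, as $W_n$ has a continuous distribution. In general, these theorems show that the critical value and $U_{n,l}(h_n^0)$ are $O_P(\sigma_n)$, where $\sigma_n=v_n/n^2$. By \eqref{hoeffding},
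\[
U_{n,l}(h_n)=\theta_n+\frac2n\sum_{k=1}^b\omega_k\la\mu,Z_k\ra+U_{n,l}(h_n^0).
\]
By Lemma \ref{block}, the middle term has variance at most $Cn^{-2}\theta_n(\|\Lambda\|_\op+o(v_n))\le C\theta_n\sigma_n$. So $U_{n,l}(h_n)/\sigma_n\to\infty$ in probability if $\theta_n/\sigma_n\to\infty$.
\end{proof}

\end{document}
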